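# Optimal bounds on quasiparticle scattering at monotone sound barriers in dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bogoliubov quasiparticles in a uniform-density, quasi-one-dimensional dipolar condensate whose contact coupling changes monotonically, with arbitrary shape, width and height. Keeping the full nonlocal kernel, we prove that a unitary S-matrix exists at every nonthreshold frequency, and that it obeys a matrix inequality expressing momentum balance. The inequality forces all scattering probabilities into a product form. For an abrupt step it gives them exactly, as rational functions of the real wave numbers. Among all monotone barriers, the step minimizes the probability of every adiabatic process, and every value between this minimum and one is attained. Finally, every monotone barrier with a finite second moment, however weak or wide, reflects totally at the roton and maxon frequencies.

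## I. Introduction

How strongly can an interface scatter the excitations of a condensate, if we know only that the sound speed changes monotonically across it? For local second-order wave equations the answer is known. Lekner [1] and Visser [2] showed that a monotone profile reflects no more than the corresponding step. Their proofs follow the waves through the barrier with an ordinary differential equation. A dipolar condensate offers no such equation, because its interaction has a $|x|^{-3}$ tail. Moreover, a roton minimum opens additional channels, between which the barrier can convert quasiparticles.

Holanda Ribeiro and Fischer [3] treated an abrupt step of the contact coupling in such a gas. They reduced the Bogoliubov-de Gennes (BdG) equation to a singular integral equation, and computed the S-matrix numerically, both from that equation and from rational approximations of the kernel. They observed total reflection at the roton and maxon frequencies even for weak steps, and left continuous barriers as an open problem. They later studied flowing dipolar condensates as analogue black holes [4]. In related work, Tanatarov *et al.* [5] solved the problem of a sharp helium-solid interface by the Wiener-Hopf method, for polynomial dispersion. Special smooth profiles have been solved in local dispersive models [6]. We are not aware of results covering all monotone profiles when the interaction is nonlocal and rotons are present.

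We obtain such results here without computing the modes. A monotone barrier pushes every excitation in the same direction, and this one fact restricts the whole S-matrix. Positive commutators of this kind are a classical tool of spectral theory [7]. We use one to compare the incoming and outgoing momenta as matrices.

The presentation has three parts.

- Sections II and III define the model and arrange the propagating channels in bands of wave numbers.
- Sections IV and V establish unitarity, momentum balance, the product formula and the optimal bounds.
- Section VI applies them to the configuration of Ref. [3] and to the thresholds.

The analytic proofs are in Appendices A–C. Appendix D compares our formulas with the tables of Ref. [3].

## II. Dipolar interactions in quasi-1D condensates

We use the model and units of Ref. [3]: $\hbar=m=1$, and lengths are measured in the dipolar healing length. Let $\beta$ be the transverse oscillator length in these units. The interaction enters the BdG equation through $1+g_{\rm c}(x)/g_{\rm d}-3\tilde G(\beta k)$, where

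$$
\tilde G(\eta)=\frac{\eta^2}{2}e^{\eta^2/2}E_1(\eta^2/2)=\int_0^\infty dq\,q\,e^{-q^2/2}\frac{\eta^2}{q^2+\eta^2}.
$$

We write this combination as $g(x)+\tilde W(k)$, with $g=g_{\rm c}/g_{\rm d}-2$ and $\tilde W(k)=3[1-\tilde G(\beta k)]$. In position space,

$$
W(x)=\frac{3}{2\beta}\int_0^\infty dq\,q^2e^{-q^2/2-q|x|/\beta},\qquad \int|x|\,W\,dx=3\beta\sqrt{\pi/2}.
$$

Only the following properties will be used:

$$
W\text{ is real and even},\qquad \int(1+|x|)|W|\,dx<\infty,\qquad \tilde W\text{ is smooth for }k\ne0. \tag{1}
$$

The results hold for every such kernel, including the contact case $W=0$. The branch cut of $\tilde G$ on the imaginary axis plays no role.

## III. Quasiparticles in the presence of a monotone barrier

### A. The Bogoliubov-de Gennes problem

The condensate is at rest, and an external potential keeps its density uniform. A mode of frequency $\omega>0$ satisfies

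$$
\mathcal L\Psi:=\Big[-\tfrac12\partial_x^2-\omega\sigma_3+\sigma_4\big(g(x)+W*\big)\Big]\Psi=0, \tag{2}
$$

where $\sigma_4=\mathbb 1+\sigma_1$. The density perturbation is $u=\Psi_1+\Psi_2$, and $\Psi^\dagger\sigma_4\Psi=|u|^2$.

By a *monotone barrier* we mean a nondecreasing function $g$ with finite limits $g_-<g_+$ at $x\to\mp\infty$ and with $\int|x|\,dg<\infty$. The last condition says that $g-g_\pm$ is integrable at $\pm\infty$. Jumps are allowed, and the step of Ref. [3] is $dg=(g_+-g_-)\delta(x)dx$. Decreasing profiles follow by reflection.

### B. Classification of quasiparticles

Far from the barrier the dispersion relations are $\Omega_\pm^2(k)=k^2[g_\pm+\tilde W(k)+k^2/4]$. The symbol $\mathcal L_\pm(k)$ of the asymptotic operator has determinant $\Omega_\pm^2-\omega^2$. Its real roots on the side $\pm$ are therefore the solutions of

$$
\lambda(k)=g_\pm,\qquad \lambda(k):=\frac{\omega^2}{k^2}-\frac{k^2}{4}-\tilde W(k).
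$$

At a root, the null vector of $\mathcal L_\pm(k)$ and its flux are

$$
\Phi_k=\begin{pmatrix}k^2/2+\omega\\ k^2/2-\omega\end{pmatrix},\qquad
J(k)=\Phi_k^\dagger\mathcal L_\pm'(k)\Phi_k=-k^4\lambda'(k)=2\omega k^2\,\Omega_\pm'(k). \tag{3}
$$

We call $\omega$ *regular* if $J\neq0$ at all roots. This excludes only the threshold frequencies, such as those of the roton and the maxon.

Since $\lambda\to+\infty$ as $k\to0$ and $\lambda\to-\infty$ as $|k|\to\infty$, at a regular frequency the set $\{k:g_-\le\lambda(k)\le g_+\}$ consists of finitely many *bands* $[b_j,a_j]$:

$$
b_1<a_1<b_2<a_2<\dots<b_N<a_N. \tag{4}
$$

At an upper end $a_j$, either $\lambda=g_-$ and $\lambda'<0$, or $\lambda=g_+$ and $\lambda'>0$. By Eq. (3), the wave moves towards the barrier in both cases. Likewise, every lower end $b_j$ is an outgoing wave. Incoming and outgoing wave numbers thus interlace.

In a slowly varying barrier a quasiparticle follows $\lambda(k)=g(x)$ and sweeps through one band. We therefore call the process $a_j\to b_j$ *adiabatic*. It is a transmission if the two ends belong to opposite sides, and a reflection otherwise.

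## IV. S-matrix, unitarity and momentum balance

Let $c^{\rm in}_j$ and $c^{\rm out}_i$ be the asymptotic amplitudes of the unit-flux waves $|J(k)|^{-1/2}\Phi_ke^{ikx}$ at $k=a_j$ and $k=b_i$.

**Theorem 1.** *Let $g$ be a monotone barrier and $\omega$ regular. For each $c^{\rm in}\in\mathbb C^N$, Eq. (2) has exactly one bounded solution with these incoming amplitudes. Its outgoing amplitudes are $c^{\rm out}=Sc^{\rm in}$, with $S$ unitary. Moreover,*

$$
\sum_ja_j|c_j^{\rm in}|^2-\sum_ib_i|c_i^{\rm out}|^2=\int|u|^2\,dg. \tag{5}
$$

*Proof.* Appendix A shows that every bounded function whose image under $\mathcal L$ is a finite measure has plane-wave asymptotics. It also proves, for two such functions $\Psi,Z$ with amplitudes $c,d$, the Green identity

$$
\int\big[\Psi^\dagger\mathcal LZ-(\mathcal L\Psi)^\dagger Z\big]=i\big(c^{{\rm in}\dagger}d^{\rm in}-c^{{\rm out}\dagger}d^{\rm out}\big). \tag{6}
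$$

For a solution $\Psi$, the choice $Z=\Psi$ gives $|c^{\rm out}|=|c^{\rm in}|$. Next take $Z=\Psi'$. Its amplitudes are $ik$ times those of $\Psi$, and differentiating Eq. (2) gives $\mathcal L\Psi'=-\sigma_4\Psi\,dg$. Equation (6) then becomes Eq. (5). Existence and uniqueness are proved in Appendix B. ∎

Equation (5) equates the momentum lost by the quasiparticles to the force they exert on the barrier. It holds for every superposition of incoming waves. In the order of Hermitian matrices, therefore,

$$
A:={\rm diag}(a_j)\ \ge\ B:=S^\dagger\,{\rm diag}(b_i)\,S. \tag{7}
$$

For a step, the integral in Eq. (5) samples $u$ at a single point, so $A-B$ has rank one.

## V. Scattering probabilities

### A. Product formula

Let $T_{ij}=|S_{ij}|^2$ be the probability of the process $a_j\to b_i$.

**Theorem 2.** *For every monotone barrier, regular frequency and incoming channel $j$, there are numbers $\nu_l\in[b_l,a_l]$, one for each $l\ne j$, such that for all $i$*

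$$
T_{ij}=\prod_{l\ne i}\frac{a_j-b_l}{b_i-b_l}\ \prod_{l\ne j}\frac{b_i-\nu_l}{a_j-\nu_l}. \tag{8}
$$

*For the abrupt step, $\nu_l=a_l$ for all $l\ne j$.*

*Proof.* Put $F=A-B\ge0$. For $0\le t\le1$ we have $B\le B+tF\le A$. By Weyl's monotonicity theorem [8], the $l$th eigenvalue of $B+tF$ lies in $[b_l,a_l]$. If $z$ is real and outside all bands, $R_t=(B+tF-z)^{-1}$ therefore exists for all these $t$, and $dR_t/dt=-R_tFR_t\le0$. The $jj$ entry of $R_0-R_1\geq 0$ gives

$$
m(z):=\sum_i\frac{T_{ij}}{b_i-z}-\frac1{a_j-z}\ \ge0. \tag{9}
$$

Letting $z\downarrow a_l$, we obtain $m(a_l)\ge0$ for each $l\ne j$.

Since $\sum_iT_{ij}=1$, we have $m=O(z^{-2})$ at infinity. Hence

$$
m(z)=\frac{Q(z)}{(a_j-z)\prod_l(z-b_l)},\qquad \deg Q\le N-1,\qquad Q(a_j)=-\prod_l(a_j-b_l).
$$

Fix $l\ne j$. If $T_{lj}>0$, then $m\to-\infty$ as $z\downarrow b_l$, so $m$ has a zero $\nu_l\in(b_l,a_l]$. If $T_{lj}=0$, then $Q(b_l)=0$ and we put $\nu_l=b_l$. These $N-1$ distinct zeros determine the polynomial:

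$$
Q(z)=Q(a_j)\prod_{l\ne j}\frac{z-\nu_l}{a_j-\nu_l}.
$$

The residue of $m$ at $b_i$ is $-T_{ij}$, which gives Eq. (8).

For the step, $F=vv^\dagger$. No component $v_l$ vanishes, since otherwise $a_l$ would be an eigenvalue of $B$. The rank-one resolvent formula gives

$$
m(z)=\frac{|v_j|^2}{(a_j-z)^2}\Big[1-\sum_l\frac{|v_l|^2}{a_l-z}\Big]^{-1},
$$

which vanishes at every $a_l$ with $l\ne j$. ∎

We write $T^{\rm step}_{ij}$ for Eq. (8) with $\nu_l=a_l$. Algebraically, this special case is the classical formula for the eigenvectors of a rank-one perturbation, going back to Löwner (see [9]). Physically, it gives all probabilities for the problem of Ref. [3] in closed form. The continuum of evanescent channels found there drops out of them.

### B. Optimal bounds

Define the cross ratios of two bands, and an auxiliary function, by

$$
X_{jl}=1-\frac{(a_j-b_j)(a_l-b_l)}{(a_j-a_l)(b_j-b_l)}\in(0,1),\qquad
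f_{ijl}(\nu)=\frac{(b_i-\nu)(a_j-b_l)}{(a_j-\nu)(b_i-b_l)}.
$$

**Theorem 3.** *Fix $W$, $g_\pm$ and a regular frequency. Every monotone barrier satisfies*

$$
T_{jj}\ \ge\ T^{\rm step}_{jj}=\prod_{l\ne j}X_{jl},\qquad\qquad T_{j+1,j}\ \le\ T^{\rm step}_{j+1,j}, \tag{10}
$$

*where $N+1$ is read as $1$. For all $i\neq j$,*

$$
T_{ij}\le(1-X_{ij})\prod_{l\ne i,j}\max\{1,f_{ijl}(a_l)\}. \tag{11}
$$

*The bounds (10) are optimal, also among smooth barriers. Each value of $T_{jj}$ in $(T^{\rm step}_{jj},1)$, and each value of $T_{j+1,j}$ in $(0,T^{\rm step}_{j+1,j})$, is attained by a smooth monotone barrier.*

*Proof.* For $l\ne i,j$, the function $f_{ijl}$ is positive on band $l$ and equals $1$ at $b_l$. Its logarithmic derivative is

$$
\frac{f'_{ijl}}{f_{ijl}}=\frac{b_i-a_j}{(a_j-\nu)(b_i-\nu)}. \tag{12}
$$

For $i=j$, Eq. (8) reads $T_{jj}=\prod_{l\ne j}f_{jjl}(\nu_l)$. The derivative (12) is negative, because $\nu$ lies outside band $j$. The minimum is thus at $\nu_l=a_l$, where $f_{jjl}=X_{jl}$.

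For $i\ne j$, Eq. (8) reads

$$
T_{ij}=\frac{(a_j-b_j)(b_i-\nu_i)}{(b_i-b_j)(a_j-\nu_i)}\prod_{l\ne i,j}f_{ijl}(\nu_l).
$$

The first factor increases from $0$ to $1-X_{ij}$ as $\nu_i$ crosses band $i$. Each other factor is monotone, which proves Eq. (11).

If $j<N$ and $i=j+1$, then $b_i>a_j$ and no band lies between these two points. If $j=N$ and $i=1$, then $b_i<a_j$ and all other bands lie between them. In both cases (12) is positive, so the maximum is at $\nu_l=a_l$.

Finally, Appendix C exhibits smooth barriers of width $\ell$ for which $S$ is continuous in $\ell$, tends to the step S-matrix as $\ell\to0$, and satisfies $1-T_{jj}=O(1/\ell)$ as $\ell\to\infty$. The intermediate value theorem completes the proof. ∎

## VI. Transmittance and reflectance

In Secs. VI A and VI B we suppose, as in Ref. [3], that the right side has a single positive root $p$. Theorems 1–3 also allow rotons on both sides.

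### A. No roton channels

If the left side has one positive root $k$, the bands are $[-k,-p]$ and $[p,k]$. Theorem 3 bounds the reflectance by

$$
R\le\Big(\frac{k-p}{k+p}\Big)^2, \tag{13}
$$

with equality for the step. The bound of Refs. [1,2] thus survives the nonlocal interaction, with $k$ and $p$ taken from the full dipolar dispersion relations.

### B. With roton channels

Between the roton and maxon frequencies $\Omega^{\rm(r)}$ and $\Omega^{\rm(m)}$, the left side has three positive roots $k_1<k_2<k_3$. (These labels differ from those of Ref. [3].) The four bands are $[-k_3,-k_2]$, $[-k_1,-p]$, $[p,k_1]$ and $[k_2,k_3]$. Put

$$
X=\frac{(k_2-k_1)(k_3-p)}{(k_3-k_1)(k_2-p)},\qquad Y=\frac{(k_1+k_3)(k_2+p)}{(k_1+k_2)(k_3+p)}.
$$

For every monotone barrier, Eq. (10) gives

$$
\begin{aligned}
T(k_1\to p)&\ge XY\frac{4k_1p}{(k_1+p)^2},\\
T(k_3\to k_2)&\ge XY\frac{4k_2k_3}{(k_2+k_3)^2},\\
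T(-p\to p)&\le\Big[\frac{(k_1-p)(k_2+p)(k_3-p)}{(k_1+p)(k_2-p)(k_3+p)}\Big]^2,\\
T(k_3\to-k_3)&\le\Big[\frac{(k_3-k_2)(k_3+k_1)(k_3-p)}{(k_3+k_2)(k_3-k_1)(k_3+p)}\Big]^2,\\
T(k_1\to k_2)&\le(1-X)\frac{4k_1k_2(k_1+k_3)(k_2+p)}{(k_1+k_2)^2(k_2+k_3)(k_1+p)}.
\end{aligned} \tag{14}
$$

The step attains all five bounds simultaneously. The reversed processes $-p\to-k_1$, $-k_2\to-k_3$ and $-k_2\to-k_1$ obey the first, second and fifth bound, respectively.

These bounds also control heat transport. With the Bose function $n_B$ at temperature $\Theta$, the Landauer conductance of the barrier is

$$
\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\frac{\partial n_B}{\partial\Theta}\,\big[1-T(-p\to p)\big].
$$

The step minimizes the integrand at every regular frequency. It therefore has the smallest conductance of all monotone barriers, at every temperature.

### C. Roton and maxon thresholds

One-dimensional waves are generically reflected at a threshold, but a threshold resonance can prevent this. Monotonicity excludes such resonances.

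**Theorem 4.** *Let $g$ be a monotone barrier with $\int x^2dg<\infty$. Suppose that at $\omega_0>0$ one side has double roots $\pm k_0$, with $\Omega''(k_0)\ne0$, and that all other roots on both sides are simple. Let $\omega\to\omega_0$ through frequencies at which an incoming root $a$ and an outgoing root $b$ merge at $k_0$. Then the amplitude of $a\to b$ tends to $-1$.*

The proof is in Appendix B. In particular, $T(k_3\to k_2)\to1$ at $\Omega^{\rm(r)}$ and $T(k_1\to k_2)\to1$ at $\Omega^{\rm(m)}$. This proves the total reflection observed in Ref. [3] and extends it to barriers of any width. At the roton frequency, Eq. (14) also gives a rate whose constant is independent of the profile:

$$
1-T(k_3\to k_2)\le C\,(k_3-k_2)=O\big(\sqrt{\omega-\Omega^{\rm(r)}}\big).
$$

There is no conflict with the transparency of a uniform gas. Fix $g_-$ and a frequency that is regular for the uniform gas, and let $\Delta=g_+-g_-\to0$. All bands then have length $O(\Delta)$ and stay separated, so Eq. (10) gives $1-T_{jj}=O(\Delta^2)$ uniformly in the profile. The weak-barrier limit and the threshold limit do not commute.

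## VII. Final remarks

For a step, the real roots of the two dispersion relations determine all scattering probabilities. For any other monotone barrier they determine them up to one parameter in each of the remaining bands. The resulting optimal bounds cover all four probabilities without rotons, and eight of the sixteen in the configuration of Sec. VI B.

We do not claim that Eq. (11) is optimal for the other entries, or that every choice of the $\nu_l$ is realized by a barrier. Nor have we computed the scattering phases away from thresholds. Nonmonotone couplings and density variations remain open, because the force on the barrier then need not have a definite sign.

## Appendix A: Asymptotics and Green identity

We write $D=-i\partial_x$, $\|\cdot\|$ for the supremum norm and $\|\cdot\|_1$ for the total variation of a measure. Call $\Psi$ *admissible* if it is bounded and $\mathcal L\Psi$ is a finite measure. Then $\Psi''$ is a bounded function plus a finite measure, so

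$$
\|\Psi'\|\le C(\|\Psi\|+\|\mathcal L\Psi\|_1). \tag{A1}
$$

For the same reason, interpolation on short intervals shows that plane-wave asymptotics of an admissible function may be differentiated once.

**Lemma 1.** *Let $\omega$ be regular and $\Psi$ admissible. There are unique sums $\Psi^\pm=\sum_k\gamma_k^\pm\Phi_ke^{ikx}$ over the roots on the side $\pm$ such that $\Psi-\Psi^\pm\to0$ as $x\to\pm\infty$. Moreover,*

$$
|\Psi(x)-\Psi^\pm(x)|\le\epsilon(|x|)\|\Psi\|+C\|\mathcal L\Psi\|_1\qquad(\pm x\ge0), \tag{A2}
$$

*where $\epsilon(r)\to0$ as $r\to\infty$. One function $\epsilon$ serves for all profiles $g(x/\ell)$ with $0<\ell\le\ell_0$. For solutions of Eq. (2), one function $\epsilon$ also serves in the limit $\omega\to\omega_0$ of Theorem 4.*

*Proof.* We treat the left side. There

$$
\mathcal L_-\Psi=f:=\mathcal L\Psi-(g-g_-)\sigma_4\Psi .
$$

Let $k_r$ be the roots and $\Pi(k)=\prod_r(k-k_r)$. Choose $\eta\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ near the roots. Let $K_0$ and $K_1$ be the convolution kernels with symbols $(1-\eta)\mathcal L_-^{-1}$ and $\Pi\eta\mathcal L_-^{-1}$. Then

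$$
(1-\eta(D))\Psi=K_0*f,\qquad \Pi(D)\eta(D)\Psi=K_1*f.
$$

By Eq. (1), the first symbol is $C^1$ and is $O(k^{-2})$ together with its derivative. Thus $K_0$ is continuous and vanishes at infinity, and $(1+|x|)K_0\in L^2$. In particular, $\int_{|x|>R}|K_0|=O(R^{-1/2})$. The second symbol lies in $C_c^\infty$, so $K_1$ is a Schwartz function.

The function $g-g_-$ is bounded, and it is integrable at $-\infty$. Hence

$$
|K_0*f|(x)+\int_{-\infty}^x|K_1*f|
$$

tends to zero as $x\to-\infty$ and obeys a bound of the form (A2). Variation of constants gives

$$
\eta(D)\Psi=\sum_rC_re^{ik_rx}+\int_{-\infty}^xE(x-y)(K_1*f)(y)\,dy,\qquad
E(x)=i\sum_r\frac{e^{ik_rx}}{\Pi'(k_r)}, \tag{A3}
$$

with constant vectors $C_r$. Since $E$ is bounded, Eq. (A2) follows. Testing $\mathcal L_-\Psi=f$ against a test function translated to $-\infty$ gives $\mathcal L_-(k_r)C_r=0$, so $C_r\propto\Phi_{k_r}$. Uniqueness is the linear independence of the exponentials.

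The estimates involve $g$ only through its height and its tails. This gives the uniformity in $\ell$.

In the limit of Theorem 4, keep $\eta$ fixed. Near each limiting root, $(\Omega_-^2-\omega^2)/\Pi$ is a divided difference of $\Omega_-^2$ times a smooth nonzero factor. It is smooth and bounded away from zero, uniformly in $\omega$. The bounds on $K_0$ and $K_1$ are therefore uniform. The function $-iE$ is the divided difference of $e^{ikx}$ over the roots. These merge at most in pairs, so $|E(x)|\le C(1+|x|)$ uniformly. For $x\le0$ the integral in Eq. (A3) is then at most

$$
C\|\Psi\|\int_{-\infty}^x(1+|y|)\,\big(|K_1|*(g-g_-)\big)(y)\,dy.
$$

This tends to zero uniformly as $x\to-\infty$, because $\int x^2dg<\infty$. ∎

**Lemma 2.** *At any $\omega>0$, let $\Psi$ and $Z$ be admissible and asymptotic to finite sums of waves $\Phi_ke^{ikx}$ over roots, with coefficients $\gamma_k^\pm$ and $\zeta_k^\pm$. Then*

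$$
\int\big[\Psi^\dagger\mathcal LZ-(\mathcal L\Psi)^\dagger Z\big]=i(\mathcal J_--\mathcal J_+),\qquad
\mathcal J_\pm=\sum_kJ(k)\,\overline{\gamma_k^\pm}\,\zeta_k^\pm .
$$

*At a regular frequency this is Eq. (6).*

*Proof.* Let $\chi_R(x)=\chi(x/R)$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. The symmetry of $\mathcal L$ gives

$$
\int\chi_R\big[\Psi^\dagger\mathcal LZ-(\mathcal L\Psi)^\dagger Z\big]=-\int\Psi^\dagger[\mathcal L,\chi_R]Z. \tag{A4}
$$

We have

$$
\int|\chi_R(x-y)-\chi_R(x)+y\chi_R'(x)|\,dx\le C\min(|y|,y^2/R).
$$

By Eq. (1) and dominated convergence,

$$
[\mathcal L,\chi_R]Z=-\chi_R'\,\big[Z'+\sigma_4(xW)*Z\big]+o(1)\quad\text{in }L^1.
$$

On a plane wave the square bracket acts as $i\mathcal L_\pm'(k)$. The function $\chi_R'$ has integral $\mp1$ on $\pm x>0$, has bounded $L^1$ norm, and moves out to infinity. Decaying remainders therefore drop out. Cross terms between different wave numbers vanish by the Riemann-Lebesgue lemma. The right side of Eq. (A4) thus tends to $i(\mathcal J_--\mathcal J_+)$. ∎

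## Appendix B: Existence, uniqueness and thresholds

**Lemma 3.** *At any $\omega>0$, suppose a bounded solution of Eq. (2) is asymptotic at both ends to finite, possibly empty, sums of waves with $J(k)=0$. Then it vanishes.*

*Proof.* Lemma 2 with $Z=\Psi'$ gives $\int|u|^2dg=0$. Hence $u$ vanishes on the support of $dg$, and $\mathcal L\Psi'=-\sigma_4\Psi\,dg=0$. So $\Psi'$ satisfies the same hypotheses as $\Psi$.

By induction, every derivative $\Psi^{(n)}$ is a bounded solution, and $u^{(n)}=0$ on the nonempty support of $dg$. Equation (2) gives $\|\Psi^{(n+2)}\|\le C\|\Psi^{(n)}\|$, so $\Psi$ is real analytic. Thus $u\equiv0$. The sum of the two rows of Eq. (2) then gives $\Psi_1-\Psi_2=0$. ∎

**Lemma 4.** *Let $\omega_n\to\omega>0$, and let the monotone barriers $g_n$, with fixed limits $g_\pm$, converge almost everywhere to a monotone barrier $g$. Let $\Psi_n$ be admissible, with $\|\mathcal L_n\Psi_n\|_1\to0$. Assume that Eq. (A2) holds uniformly, and that the finitely many wave numbers and coefficients of $\Psi_n^\pm$ converge. Then a subsequence of $\Psi_n$ converges locally uniformly to a bounded solution of Eq. (2) with the limiting asymptotics. If all coefficients tend to zero, then $\|\Psi_n\|\to0$.*

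*Proof.* If $\|\Psi_n\|$ is bounded, Eq. (A1) and the Arzelà-Ascoli theorem give a locally uniformly convergent subsequence. Both the equation and the estimate (A2) pass to the limit.

Suppose now that the coefficients tend to zero while $\|\Psi_n\|$ does not, or that $\|\Psi_n\|$ is unbounded. In either case, pass to a subsequence and divide by $\|\Psi_n\|$. This gives functions of norm one whose coefficients and sources tend to zero. By Eq. (A2) their tails are uniformly small, so the limit is a decaying solution of norm one. This contradicts Lemma 3. ∎

*Completion of the proof of Theorem 1.* If a bounded solution has $c^{\rm in}=0$ or $c^{\rm out}=0$, flux conservation makes both vanish. Lemma 3 then gives $\Psi=0$. This proves uniqueness.

For existence, let $\mathcal Z$ be the space of bounded functions $Z$ with $\mathcal LZ\in L^1$ and $d^{\rm in}=0$. Equation (6) gives

$$
|d^{\rm out}|^2\le2\|Z\|\,\|\mathcal LZ\|_1 .
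$$

A sequence in $\mathcal Z$ with $\|Z_n\|=1$ and $\|\mathcal LZ_n\|_1\to0$ would thus contradict Lemma 4. Hence $\|Z\|+|d^{\rm out}|\le C\|\mathcal LZ\|_1$ on $\mathcal Z$.

Given $v\in\mathbb C^N$, the map $\mathcal LZ\mapsto-iv^\dagger d^{\rm out}$ is therefore a bounded linear functional on a subspace of $L^1$. By the Hahn-Banach theorem there is a bounded $\Psi$ such that

$$
\int\Psi^\dagger\mathcal LZ=-iv^\dagger d^{\rm out}\qquad\text{for all }Z\in\mathcal Z.
$$

Taking $Z\in C_c^\infty$ shows that $\mathcal L\Psi=0$. Equation (6) then gives $(c^{\rm out}-v)^\dagger d^{\rm out}=0$.

Every vector $d^{\rm out}$ occurs. Indeed, an outgoing wave smoothly cut off to its own half-line belongs to $\mathcal Z$, by Eq. (1) and the integrability of $g-g_\pm$. Thus $c^{\rm out}=v$.

The map $c^{\rm out}\mapsto c^{\rm in}$ is consequently defined on all of $\mathbb C^N$. It is a linear isometry, hence unitary, and $S$ is its inverse. ∎

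*Proof of Theorem 4.* Take any sequence $\omega_n\to\omega_0$. Let $\Psi_n$ be the solution whose only incoming wave is $\Phi_ae^{iax}$. Its outgoing coefficients satisfy

$$
\sum_i|J(b_i)|\,|\gamma_{b_i}|^2=|J(a)|\to0.
$$

The outgoing roots near $\pm k_0$ are $b$ and $-a$. We have $|J(-a)|=|J(a)|$, and $|J(b)/J(a)|\to1$ because $\Omega''(k_0)\ne0$. So $\gamma_b$ and $\gamma_{-a}$ are bounded, and all other outgoing coefficients tend to zero.

Pass to a subsequence along which $\gamma_b\to\gamma$ and $\gamma_{-a}\to\gamma'$. Lemmas 1 and 4 give a bounded solution at $\omega_0$ that decays on one side. On the other side it is asymptotic to

$$
\Phi_{k_0}\big[(1+\gamma)e^{ik_0x}+\gamma'e^{-ik_0x}\big].
$$

Since $J(\pm k_0)=0$, Lemma 3 forces $\gamma=-1$. All subsequential limits agree, so the amplitude $\gamma_b|J(b)/J(a)|^{1/2}$ tends to $-1$. ∎

## Appendix C: Narrow and wide barriers

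Consider the barriers with

$$
g'(x)=w(x)=\frac{2\Delta}{\pi\ell}\,\frac1{(1+x^2/\ell^2)^2},\qquad\Delta=g_+-g_-,
$$

at a fixed regular frequency. Lemmas 1 and 4, together with unitarity and uniqueness, show that $S$ is continuous for $0\le\ell<\infty$. Here $\ell=0$ denotes the step.

Now let $\ell\ge1$, and denote the scalar product and norm of $L^2(w\,dx)$ by a subscript $w$. The weight satisfies $w\le C/\ell$ and

$$
|w(y)-w(x)|\le C\ell^{-1}(1+|x-y|)^5\,w(x).
$$

For $\varphi\in C_c^\infty$, the kernel of $\varphi(D)$ decays rapidly. Schur's test, applied after conjugation by $\sqrt w$, gives the following operator estimates on $L^2(w\,dx)$:

$$
\|\varphi(D)\|_w\le\sup|\varphi|+O(\ell^{-1}),\qquad
[g,\varphi(D)]=w\,\big[i\varphi'(D)+O(\ell^{-1})\big]. \tag{C1}
$$

In particular, $[g,\varphi(D)]=O(\ell^{-1})$.

Let $\Psi$ have a unit incoming wave in channel $j$ only. Equation (5) gives $\|u\|_w^2\le a_j-b_1$, independently of $\ell$. Choose $\varphi=1$ near band $j$, and $\varphi=0$ near the other bands and near $k=0$. The function $Z=\varphi(D)\Psi$ is admissible, with $\mathcal LZ=\sigma_4[g,\varphi(D)]\Psi$. Equations (6) and (C1) give

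$$
1-T_{jj}=-i\int\bar u\,[g,\varphi(D)]u=\langle u,y\rangle_w+O(\ell^{-1}),\qquad y:=\varphi'(D)u. \tag{C2}
$$

It remains to bound $y$. Eliminating $\Psi_1-\Psi_2$ from Eq. (2) gives $(\lambda\varphi')(D)u=\varphi'(D)(gu)$. Put $g_0=(g_++g_-)/2$. The support of $\varphi'$ avoids the bands, so $|\lambda-g_0|>\Delta/2$ on it. We can therefore choose $h\in C_c^\infty$ equal to $(\lambda-g_0)^{-1}$ on that support, with $\sup|h|<2/\Delta$. Then

$$
y=h(D)\big\{(g-g_0)\,y+[\varphi'(D),g]\,u\big\}.
$$

Since $|g-g_0|\le\Delta/2$, Eq. (C1) gives $\|y\|_w\le\theta\|y\|_w+O(\ell^{-1})$ for large $\ell$, with a fixed $\theta<1$. The norm $\|y\|_w$ is finite because $y$ is bounded. Hence $\|y\|_w=O(\ell^{-1})$, and Eq. (C2) gives $1-T_{jj}=O(\ell^{-1})$.

## Appendix D: Comparison with published S-matrices

Reference [3] tabulates numerical S-matrices for the step with $\beta=0.76$ and $g_{\rm c}/g_{\rm d}=0.2$. We evaluated the real roots by hand for this comparison, which is not used in any proof.

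At $\omega=1$ the roots are $k\approx2.168$ and $p\approx1.880$. Equation (13) gives $\sqrt R\approx0.071$, as does Table I of Ref. [3].

At $\omega=0.4$ the roots are $p\approx0.439$, $k_1\approx0.561$, $k_2\approx1.043$ and $k_3\approx1.766$. The probabilities compare as follows.

| Process | Right side of Eq. (14) | Squared modulus from Table II of Ref. [3] |
|---|---|---|
| $k_1\to p$ | 0.844 | 0.844 |
| $k_3\to k_2$ | 0.800 | 0.800 |
| $-p\to p$ | 0.0325 | 0.0325 |
| $k_3\to-k_3$ | 0.089 | 0.089 |
| $k_1\to k_2$ | 0.135 | 0.135 |

## References

[1] J. Lekner, *An upper bound on acoustic reflectivity, and the Rayleigh approximation*, J. Acoust. Soc. Am. **86**, 2359 (1989).

[2] M. Visser, *Some general bounds for one-dimensional scattering*, Phys. Rev. A **59**, 427 (1999).

[3] C. C. Holanda Ribeiro and U. R. Fischer, *Nonlocal field theory of quasiparticle scattering in dipolar Bose-Einstein condensates*, arXiv:2111.14153.

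[4] C. C. Holanda Ribeiro and U. R. Fischer, *Impact of trans-Planckian excitations on black-hole radiation in dipolar condensates*, arXiv:2211.01243.

[5] I. V. Tanatarov, I. N. Adamenko, K. E. Nemchenko, and A. F. G. Wyatt, *Interactions of phonons and rotons with interfaces in superfluid helium*, arXiv:1004.3497.

[6] T. G. Philbin, *An exact solution for the Hawking effect in a dispersive fluid*, arXiv:1607.03743; A. Coutant and S. Weinfurtner, *Low frequency analogue Hawking radiation: The Bogoliubov-de Gennes model*, arXiv:1707.09664.

[7] T. Kato, *Smooth operators and commutators*, Studia Math. **31**, 535 (1968); R. B. Lavine, *Absolute continuity of Hamiltonian operators with repulsive potential*, Proc. Amer. Math. Soc. **22**, 55 (1969).

[8] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chap. III. The theorem used states that if $M\le M'$ are Hermitian matrices, each ordered eigenvalue of $M$ is at most the corresponding eigenvalue of $M'$.

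[9] K. Löwner, *Über monotone Matrixfunktionen*, Math. Z. **38**, 177 (1934); P. B. Denton, S. J. Parke, T. Tao, and X. Zhang, *Eigenvectors from eigenvalues*, Bull. Amer. Math. Soc. **59**, 31 (2022).
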